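\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A SHORT PROOF OF THE BIRKHOFF--LEWIS THEOREM FOR SMOOTHING
HAMILTONIAN PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bambusi and Berti proved that Hamiltonian PDEs with a smoothing nonlinearity
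have, under nonresonance and twist conditions, periodic orbits of long period
accumulating at the origin, at least $n$ of them near each suitable resonant
$n$--torus. We give a shorter proof, which works with the time $T$ map in phase
space and needs no Lyapunov--Schmidt reduction in a space of loops. This map is
a small smoothing perturbation of an affine one, so Birkhoff's generating
function argument applies to it directly. The underlying normal form is
obtained from one integral formula, without estimating Taylor coefficients.
\end{abstract}

\section{Introduction}

The theorem of Birkhoff and Lewis \cite{BL34,Mos77} produces periodic orbits of
longer and longer period near an elliptic equilibrium or periodic orbit of a
Hamiltonian system. Bambusi and Berti \cite{BB05} extended it to semilinear
PDEs whose nonlinearity gains derivatives. The purpose of this paper is to give
a simpler proof of their result.\footnote{Namely Theorem 2.1 and Corollary 2.1
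of \cite{BB05}. All our references to that paper are to the arXiv version of
October 2003.}

The starting point is a partial normal form. Its truncation leaves invariant
the space of the first $n$ modes, which is foliated by tori. Some of these tori
are filled by orbits of a common period $T$, and one has to show that $n$ such
orbits survive when the remainder is restored. Infinite dimension causes
trouble twice: the normalizing transformation has to be bounded, and the normal
frequencies $\tOm_j$ of the torus come arbitrarily close to multiples of
$2\pi/T$.

In \cite{BB05} the orbits are critical points of the action functional on a
space of $H^1$ loops, with a norm adapted to $T$. This space is split into a
kernel and a range, the linearized operator is inverted on the range by Fourier
series in time, and the problem is reduced to the kernel.

Here we look only for the initial point of the orbit. By Duhamel's formula the
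time $T$ map is an explicit affine map plus a small smoothing term. The small
denominators then appear only in the diagonal operator
$(1-e^{\ii\tOm T})^{-1}$, whose loss of derivatives is covered by the
smoothing. Hence the points whose angles and normal coordinates return after
time $T$ form an $n$--torus. On this torus the increment of the actions is the
gradient of a function, and its critical points lie on periodic orbits. The
reduction to a torus and the generating function are those of
\cite{BL34,Mos77}. Our observation is that they carry over to the PDE as they
stand, and that they give all $n$ orbits, because all the critical circles wind
in the same direction.

We also prove the normal form. In \cite{BB05} its homological equation is
solved monomial by monomial, and the solution is estimated through five lemmas,
one of which is a matrix inequality from \cite{Pos96}. We write the solution as
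a weighted time integral along the linear flow. Since this flow is isometric,
boundedness is immediate.

We recall where the other ideas come from. The time integral is the one used
for the operator equation $AX-XB=Y$ in \cite{BDM83} and for gapped quantum
systems in \cite{Has10,BMNS12}. Compensating small denominators by smoothing is
the method of \cite{Bam00,BB05}, and our choice of the period follows the
measure estimate of \cite{BB05}. The fact that the flow of a semilinear
Hamiltonian PDE is linear up to a smoothing term was exploited in \cite{Kuk95}.
Fixed points of such flows are found in \cite{FL19}, for time dependent
equations, by pseudoholomorphic curves. The closest finite dimensional result
is \cite{BBV04}, which treats elliptic tori by a variational reduction to a
torus of pseudo-periodic solutions. For later work on the wave equation see
\cite{BV08,BD10}.

No lemma of \cite{BB05} is used in the proofs. Apart from calculus with
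differential forms, they rely only on the contraction principle and on the
local Cauchy theory of semilinear equations.

\section{Main result}

Fix $a,s\ge0$. Let $E_s$ be the space of complex sequences with
\[
\|z\|_s^2:=\sum_{j\ge1}|z_j|^2j^{2s}e^{2ja}<\infty ,
\]
regarded as a real Hilbert space. The Hamiltonian vector field of a real
function $h$ is $X_h:=(\ii\,\partial h/\partial\bar z_j)_{j\ge1}$. Consider
\begin{equation}\label{ham}
H=H_0+P,\qquad H_0=\sum_{j\ge1}\omega_j|z_j|^2 ,
\end{equation}
where $P$ is real and vanishes to third order at the origin. Solutions of
$\dot z=X_H(z)$ are continuous curves in $E_s$ satisfying Duhamel's formula.

Fix $n\ge2$ and put $\omega=(\omega_1,\dots,\omega_n)$,
$\Omega=(\omega_j)_{j>n}$, $\hat z=(z_j)_{j>n}$. The assumptions are the
following.
\begin{itemize}
\item[(A)] The $\omega_j$ are nonzero and tend to $+\infty$.
\item[(NR)] There is $\gamma>0$ such that
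$|\omega\cdot k+\Omega\cdot l|\ge\gamma$ for all integer vectors $k,l$ with
$|l|\le2$ and $0<|k|+|l|\le5$.
\item[(S)] For some $d\ge0$, $X_P$ is a $C^\infty$ map from a neighbourhood of
$0$ in $E_s$ to $E_{s+d}$.
\end{itemize}

\begin{proposition}\label{nf}
Under {\rm(A,NR,S)} there is a real analytic symplectic change of variables
$\Theta$ near $0\in E_s$, with $\|\Theta(z)-z\|_{s+d}\le C\|z\|_s^2$, which
carries the solutions of
\begin{equation}\label{semi}
\cH:=H\circ\Theta=H_0+\overline G+\hat G+K
\end{equation}
to solutions of $H$. Here $\overline G,\hat G,K$ satisfy {\rm(S)} and
\[
\overline G=\tfrac12AI\cdot I+BI\cdot Z,\qquad
\hat G=O(\|\hat z\|_s^3),\qquad K=O(\|z\|_s^6),
\]
where $I=(|z_j|^2)_{j\le n}$, $Z=(|z_j|^2)_{j>n}$, and $A,B$ are real matrices,
$A$ being symmetric.
\end{proposition}

The proof is in the Appendix. \emph{In the rest of this section and in Section
\ref{proof} we assume only {\rm(A)} and the conclusion of Proposition
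\ref{nf}.} Evaluating $X_{\overline G}$ at $e_i+e_j/\|e_j\|_s$, where $(e_j)$
is the standard basis, gives
\begin{equation}\label{B}
|B_{ji}|\le Cj^{-d},\qquad i\le n<j .
\end{equation}

Replace $z$ by $\eta z$, divide $\cH$ by $\eta^2$, and write
$z_j=\sqrt{I_j}\,e^{\ii\phi_j}$ for $j\le n$, with
$\phi\in\T^n=\R^n/2\pi\Z^n$. The Hamiltonian becomes
\begin{equation}\label{scaled}
\cH_\eta=\omega\cdot I+\Omega\cdot Z
+\eta^2\Big(\tfrac12AI\cdot I+BI\cdot Z\Big)+\eta^{-2}(\hat G+K)(\eta z).
\end{equation}
If the last term is dropped, the torus $\cT(I_0)=\{I=I_0,\ \hat z=0\}$ is
invariant, and its tangential and normal frequencies are
\[
\tom=\omega+\eta^2AI_0,\qquad \tOm=\Omega+\eta^2BI_0 .
\]
We consider periods and actions in the range
\begin{equation}\label{range}
\eta^{-2}\le T\le2\eta^{-2},\qquad C_0^{-1}\le I_{0,j}\le C_0\quad(j\le n),
\end{equation}
subject to two conditions:
\begin{itemize}
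\item[(H1)] $\tom T=2\pi k$ for some $k\in\Z^n$;
\item[(H2)] $\mathrm{dist}(\tOm_jT,2\pi\Z)\ge\delta j^{-\tau}$ for all $j>n$.
\end{itemize}

\begin{proposition}\label{period}
Let $\tau>1$, and suppose that
\begin{equation}\label{nondeg}
\det A\ne0,\qquad
\hat\Omega_j:=(\Omega-BA^{-1}\omega)_j\ne0\quad\text{for all }j>n .
\end{equation}
Then there are $C_0,\delta>0$ such that, for every $\eta\in(0,1]$, some pair
$(T,I_0)$ satisfies \eqref{range} and {\rm(H1,H2)}.
\end{proposition}

\begin{proof}
Use the sup norm on $\R^n$. Put $b=\|A^{-1}\|(\pi+|\omega|)$ and
$v=(b+2,\dots,b+2)$, and pick $k\in\Z^n$ with
$|2\pi k-\eta^{-2}\omega-Av|\le\pi$. For $T\in[\eta^{-2},\eta^{-2}+1]$ set
\[
I_0=(\eta^2TA)^{-1}(2\pi k-T\omega).
\]
Then (H1) holds and $|\eta^2TI_0-v|\le b$, so that $1\le I_{0,j}\le2b+2$.

Moreover $\tOm T=\hat\Omega T+2\pi BA^{-1}k$, and $c:=\inf_j|\hat\Omega_j|$ is
positive by (A), \eqref{B} and \eqref{nondeg}. As $T$ runs over its interval,
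$\tOm_jT$ makes $|\hat\Omega_j|/2\pi$ turns of the circle. In each complete or
incomplete turn it violates (H2) for a time at most
$2\delta j^{-\tau}/|\hat\Omega_j|$. So the excluded $T$ have measure at most
$\delta(2/c+1/\pi)\sum_jj^{-\tau}$, which is less than $1$ for a $\delta$
independent of $\eta$.
\end{proof}

\begin{theorem}[Bambusi--Berti]\label{main}
Suppose $\det A\ne0$, and fix $C_0,\delta>0$ and $\tau\le d$. There are
$\eta_0,C>0$ with the following property. If $0<\eta<\eta_0$ and $(T,I_0)$
satisfies \eqref{range} and {\rm(H1,H2)}, then $\cH_\eta$ has at least $n$
geometrically distinct $T$--periodic solutions such that, for all $t$,
\begin{equation}\label{close}
|\phi(t)-\phi(0)-\tom t|+|I(t)-I_0|+\|\hat z(t)\|_s\le C\eta^2 .
\end{equation}
\end{theorem}

In the original variables this gives the following statement.

\begin{corollary}[Bambusi--Berti]\label{cor}
Suppose that \eqref{nondeg} holds and that $d>1$. For every small $\eta>0$ the
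system \eqref{ham} has at least $n$ distinct periodic orbits with a common
period $T\in[\eta^{-2},2\eta^{-2}]$, along which $\|z(t)\|_s\le C\eta$ and
$\|\hat z(t)\|_s\le C\eta^2$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{period} and Theorem \ref{main} with $\tau=d$. Undoing
the scaling gives $n$ orbits of $\cH$ with $\|z\|_s\le C\eta$ and
$\|\hat z\|_s\le C\eta^3$. The injective map $\Theta$ moves them by
$O(\eta^2)$.
\end{proof}

In \cite{BB05} it is assumed that $\tau<d$ and that $\omega_j$ grows like
$j^{d_1}$ with $d_1\ge1$. We need only $\tau\le d$ and (A). On the other hand,
we have written out two uniform bounds which that paper uses without listing
them among its hypotheses.

\begin{remark}
The first is the lower bound on $I_{0,j}$ in \eqref{range}, on which uniform
estimates in action--angle variables depend. It cannot simply be omitted. If
$n=2$, $A=1$, $B=0$, $\hat G=K=0$ and $I_{0,2}=0$, the torus collapses to one
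orbit, and no other $T$--periodic orbit is close to it. By Proposition
\ref{period} the bound costs nothing in Corollary \ref{cor}.
\end{remark}

\begin{remark}\label{gap}
The second is the constant $\gamma$ in (NR). In \cite{BB05} the divisors are
only required to be nonzero, but the proof of the normal form uses that they
are bounded away from zero. The two conditions agree if
$\omega_{j+1}-\omega_j\to\infty$, since then only finitely many $(k,l)$ give a
divisor in $[-1,1]$. Without $\gamma$, Proposition \ref{nf} can fail. Take
$n=2$, rationally independent $\omega_j\sim j$ with
$|\omega_1+\omega_{2m}-\omega_{2m+1}|\le e^{-m}$, and
$P=\mathrm{Re}\sum_{m\ge2}m^{-d}z_1z_{2m}\bar z_{2m+1}$. The quadratic part of
$\Theta$ would have coefficients of modulus at least $e^mm^{-d}/2$, so it would
be unbounded. In any case $\gamma$ plays no role in Theorem \ref{main} and
Corollary \ref{cor}. They hold whenever the normal form, in terms of which they
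are stated, exists.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout, $\eta$ is small and the constants do not depend on $\eta,T,I_0$.
Put $J=I-I_0$ and $w=\hat z$. Let $\cP_s$ be the space of the points
$p=(\phi,J,w)$, with norm $|\phi|+|J|+\|w\|_s$; in formulas involving sums the
angles are lifted to $\R^n$. Let $N_\rho$ be the tube $|J|+\|w\|_s<\rho$ around
$\cT(I_0)$.

\subsection{The time $T$ map}

Up to a constant,
\[
\cH_\eta=\tom\cdot J+\tfrac12\eta^2AJ\cdot J+\tOm\cdot Z+R,\qquad
R=\eta^2BJ\cdot Z+\eta^{-2}(\hat G+K)(\eta z).
\]
The flow of $\cH_\eta-R$ is the affine map
\[
L_t(\phi,J,w)=(\phi+\tom t+\eta^2tAJ,\ J,\ e^{\ii\tOm t}w).
\]
It preserves every tube. For $|t|\le T$ its linear part $\Lambda_t$ has norm at
most $1+2\|A\|$, both on $\cP_s$ and on $\cP_{s+d}$. Denote by $\Phi_t$ the
flow of $\cH_\eta$, and fix
\[
\rho=\eta^{3/2}.
\]

\begin{lemma}\label{flow}
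For $0\le t\le T$ the map $\Phi_t$ is defined on $N_\rho$. The difference
$F_t:=\Phi_t-L_t$ is smooth from $N_\rho$ to $\cP_{s+d}$, and
\[
\|F_t\|_{s+d}\le C\eta^2,\qquad \|DF_t\|_{s\to s+d}\le C\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{B} the vector field of $BJ\cdot Z$ is a bounded quadratic function of
$(J,w)$ with values in $\cP_{s+d}$. The field $X_{\hat G}$ vanishes with its
first derivative on $\hat z=0$, and $X_K$ has a zero of order five at the
origin. Finally, by \eqref{range}, the passage to action--angle variables has
uniformly bounded derivatives. So Taylor's formula and (S) give, on
$N_{2\rho}$,
\begin{align*}
\|X_R\|_{s+d}&\le C(\eta\rho^2+\eta^4)\le C\eta^4,\\
\|DX_R\|_{s\to s+d}&\le C(\eta\rho+\eta^4)\le C\eta^{5/2}.
\end{align*}
By the local Cauchy theory, the equation
\begin{equation}\label{duhamel}
\Phi_t(p)=L_t(p)+\int_0^t\Lambda_{t-u}X_R(\Phi_u(p))\,du
\end{equation}
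has a unique solution, smooth in $p$, as long as it stays in $N_{2\rho}$. For
$t\le T$ the integral is $O(T\eta^4)=O(\eta^2)$ in $\cP_{s+d}$. Since
$\eta^2\ll\rho$, a solution starting in $N_\rho$ stays in $N_{3\rho/2}$ up to
time $T$, and the first estimate follows.

Now differentiate \eqref{duhamel} in $p$. Gronwall's inequality gives
$\|D\Phi_t\|_{s\to s}\le C$, so the derivative of the integral is
$O(T\eta^{5/2})=O(\eta^{1/2})$ as an operator from $\cP_s$ to $\cP_{s+d}$.
\end{proof}

\subsection{The generating function}

Write $F_T=(F^\phi,F^J,F^w)$. Let $\Sigma$ be the set of the $p\in N_\rho$ such
that $p$ and $\Phi_T(p)$ have the same $\phi\in\T^n$ and the same $w$.

\begin{lemma}\label{torus}
$\Sigma$ is a smooth graph $p(\phi)=(\phi,J(\phi),w(\phi))$ over $\T^n$,
contained in $N_{C\eta^2}$.
\end{lemma}

\begin{proof}
By (H1) the angles advance in time $T$ by $2\pi k+\eta^2TAJ+F^\phi$, and the
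last two terms are small. Hence $p\in N_\rho$ belongs to $\Sigma$ if and only
if
\begin{equation}\label{fix}
J=-(\eta^2TA)^{-1}F^\phi(\phi,J,w),\qquad
w=(1-e^{\ii\tOm T})^{-1}F^w(\phi,J,w).
\end{equation}
By (H2), $|1-e^{\ii\tOm_jT}|\ge(2\delta/\pi)j^{-d}$, so that
$(1-e^{\ii\tOm T})^{-1}$ has norm at most $\pi/(2\delta)$ from $E_{s+d}$ to
$E_s$. By Lemma \ref{flow}, for each $\phi$ the right hand side of \eqref{fix}
maps the ball of radius $\rho$ into the closed ball of radius $C\eta^2$, with
Lipschitz constant $C\eta^{1/2}$. It therefore has exactly one fixed point,
which depends smoothly on $\phi$.
\end{proof}

\begin{lemma}\label{gen}
There is a smooth function $W:\T^n\to\R$ with $\nabla W(\phi)=F^J(p(\phi))$.
Thus $\phi$ is a critical point of $W$ if and only if $\Phi_T$ fixes $p(\phi)$.
\end{lemma}

\begin{proof}
Let $\lambda=J\cdot d\phi+\mathrm{Im}\sum_{j>n}\bar w_j\,dw_j$, so that
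$d\lambda(X_h,\cdot)=-dh$. We first check that $\Phi_T$ is exact symplectic.
One has $L_t^*\lambda=\lambda+d(\frac12\eta^2tAJ\cdot J)$. By \eqref{duhamel},
$Y_t:=L_{-t}\circ\Phi_t$ and its directional derivatives are $C^1$ in $t$, and
$\dot Y_t=X_{R_t}\circ Y_t$ with $R_t=R\circ L_t$. Cartan's formula gives
\[
\frac{d}{dt}Y_t^*\lambda=d\big[(\lambda(X_{R_t})-R_t)\circ Y_t\big].
\]
Integrating in $t$ and using $\Phi_T=L_T\circ Y_T$, we get
$\Phi_T^*\lambda-\lambda=dS$, with $S$ smooth on $N_\rho$ and periodic in
$\phi$.

On $\Sigma$ the map $\Phi_T$ changes only $J$, by the amount $F^J$. So the
restriction of $\Phi_T^*\lambda-\lambda$ to $\Sigma$ is $F^J\cdot d\phi$, and
we can take $W(\phi)=S(p(\phi))$.
\end{proof}

\subsection{Counting the orbits}

We use the classical cup length estimate of Lusternik--Schnirelmann theory
\cite{LS34}, and recall its proof for completeness.

\begin{lemma}\label{LS}
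Let a smooth function $W$ on $\T^n$ have exactly $m$ critical values. If the
closed $1$--forms $\alpha_1,\dots,\alpha_m$ are exact on a neighbourhood $V$ of
the critical set, then $\alpha_1\wedge\dots\wedge\alpha_m$ is exact on $\T^n$.
\end{lemma}

\begin{proof}
Let $c_1<\dots<c_m$ be the critical values. We show by induction that
$\beta_i=\alpha_1\wedge\dots\wedge\alpha_i$ is exact near $\{W\le c_i\}$, hence
on $\{W<b_i\}$ for some $b_i>c_i$. For $i=1$ this holds because
$\{W\le c_1\}\subset V$. For $i>1$, the downward gradient flow $\psi_t$ takes
each point of the compact set $\{W\le c_i\}\setminus V$ below $c_i$, and then
below $b_{i-1}$. So $\{W\le c_i\}\subset U\cup V$, where
$U=\psi_t^{-1}\{W<b_{i-1}\}$ and $t$ is large. Since $\psi_t$ is homotopic to
the identity, $\beta_{i-1}$ is exact on $U$. As $\alpha_i$ is exact on $V$,
their product is exact on $U\cup V$.
\end{proof}

Let $\phi$ be a critical point of the function $W$ of Lemma \ref{gen}. The
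solution through $p(\phi)$ is $T$--periodic, and it satisfies \eqref{close} by
Lemmas \ref{flow} and \ref{torus}. All its points are therefore fixed points of
$\Phi_T$ in $N_\rho$, so the whole orbit lies on $\Sigma$. Its projection to
$\T^n$ is a closed orbit of the smooth vector field
$\partial_J\cH_\eta(p(\phi))=\omega+O(\eta^2)\ne0$, hence an embedded circle.
Thus the critical set of $W$ is a disjoint union of circles, one for each
$T$--periodic orbit on $\Sigma$. On each circle $W$ is constant, and $\phi$
advances by $2\pi k$ in time $T$.

Suppose that there are fewer than $n$ circles. Then $W$ has $m$ critical
values, with $1\le m\le n-1$. Choose linearly independent vectors
$v_1,\dots,v_m$ orthogonal to $k$. The forms $\alpha_i=v_i\cdot d\phi$ have
zero integral over each circle, so they are exact on a tubular neighbourhood of
the critical set. But their product is a nonzero form with constant
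coefficients, and such a form is not exact on $\T^n$. This contradicts Lemma
\ref{LS}, and Theorem \ref{main} is proved. \qed

\section{Applications}

We check that the two examples of \cite[Section 4]{BB05} fall within our
formulation. The verification of (S), of the nonvanishing of the divisors and
of \eqref{nondeg} is discussed there, and we do not repeat it.

\subsection{The beam equation}

For $u_{tt}+u_{xxxx}+mu=f(u)$ on $[0,\pi]$ with hinged ends, one has $d=2$ and
$\omega_j=\sqrt{j^4+m}$. The gaps $\omega_{j+1}-\omega_j$ tend to infinity. By
Remark \ref{gap}, (NR) coincides here with the nonresonance condition of
\cite{BB05}, so Corollary \ref{cor} applies for the same values of $m$.

\subsection{The Schr\"odinger equation with smoothing nonlinearity}

Here $\omega_j=j^2$ and some divisors vanish. However, all the others have
modulus at least $1$, and Lemma \ref{homol} below needs no more than this.
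Since $P$ is even, only the terms of degree four have to be normalized. The
resonant ones depend only on the actions \cite{KP96,BB05}. Hence the conclusion
of Proposition \ref{nf} holds, and Corollary \ref{cor} applies whenever $d>1$
and \eqref{nondeg} is satisfied.

\section{Appendix: Proof of Proposition \ref{nf}}

Let $\cS$ be the class of real functions which vanish to third order at the
origin and satisfy (S). It contains the homogeneous Taylor terms of its
elements, and their parts of any given degree in $\hat z$. Let
$U_tz=(e^{\ii\omega_jt}z_j)_{j\ge1}$ be the flow of $H_0$. It multiplies each
monomial in $z,\bar z$ by a factor $e^{\ii\nu t}$, and we call $\nu$ the
divisor of the monomial. (Expansions in monomials are meant on finitely
supported sequences, which are dense.)

\begin{lemma}\label{homol}
Let $Q\in\cS$ be a homogeneous polynomial whose nonzero divisors have modulus
at least $\gamma$, and let $\av Q$ be the sum of its monomials with divisor
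zero. Then $\av Q\in\cS$, and there is a homogeneous polynomial $\chi\in\cS$ of
the same degree such that
\begin{equation}\label{hom}
\frac{d}{dt}\Big|_{t=0}\chi\circ U_t=Q-\av Q .
\end{equation}
The same identity holds for the Hamiltonian vector fields.
\end{lemma}

\begin{proof}
Take a real Schwartz function $f$ such that $\int f(t)e^{\ii\nu t}dt$ equals
$1$ for $\nu=0$ and $0$ for $|\nu|\ge\gamma$. The function
$g(t)=\int_{-\infty}^tf-\mathbf 1_{\{t>0\}}$ is integrable, and
$g'=f-\delta_0$, where $\delta_0$ is the Dirac mass. We have the first of the
formulas
\[
\av Q=\int_\R f(u)\,Q\circ U_u\,du,\qquad
\chi=\int_\R g(u)\,Q\circ U_u\,du ,
\]
and we take the second as a definition. Since $U_u$ is an isometry of $E_s$ and
of $E_{s+d}$, the polynomial maps
$X_{Q\circ U_u}=U_{-u}\circ X_Q\circ U_u:E_s\to E_{s+d}$ all have the same
norm. So both integrals belong to $\cS$. Differentiating
$\chi\circ U_t=\int g(u-t)\,Q\circ U_u\,du$ at $t=0$ gives \eqref{hom}, and
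likewise for the vector fields.
\end{proof}

Let $r\in\{3,4,5\}$, and let $Q$ be the part of $P$ which has degree $r$ and is
at most quadratic in $\hat z$. By (NR) the lemma applies, and $\av Q$ contains
only products of actions. Thus $\av Q=0$ for $r=3,5$, while for $r=4$ it has
the form of $\overline G$.

Let $\Psi_\sigma$, $|\sigma|\le1$, be the flow of $X_\chi$ near the origin. It
is symplectic, and $\Psi_\sigma-\mathrm{id}=\int_0^\sigma X_\chi\circ\Psi_u\,du$
is an analytic map into $E_{s+d}$ of size $O(\|z\|_s^{r-1})$. Since
$X_{h\circ\Psi_\sigma}=(D\Psi_{-\sigma}\,X_h)\circ\Psi_\sigma$, composition
with $\Psi_\sigma$ preserves $\cS$. By \eqref{hom} we have
$dH_0(X_\chi)=-d\chi(X_{H_0})=\av Q-Q$. Therefore $H\circ\Psi_1=H_0+P'$, where
\[
P'=P\circ\Psi_1+\int_0^1(\av Q-Q)\circ\Psi_\sigma\,d\sigma
=P-Q+\av Q+O(\|z\|_s^{r+1})
\]
belongs to $\cS$.

As $H_0$ may be unbounded on $E_s$, this computation is to be read on the dense
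domain $\mathcal D=\{z\in E_s:X_{H_0}(z)\in E_s\}$, with the graph norm. There
the vector field form of \eqref{hom} says that
\[
X_{H_0}(X_\chi(z))=DX_\chi(z)X_{H_0}(z)-X_{Q-\av Q}(z).
\]
So $\|X_\chi(z)\|_{\mathcal D}\le C\|z\|_{\mathcal D}$ for $\|z\|_s\le1$, and
$\Psi_\sigma$ is also a smooth flow on $\mathcal D$. Solutions with data in
$\mathcal D$ are classical, that is, continuous in $\mathcal D$ and $C^1$ in
$E_s$ \cite[Section 6.1]{Paz83}. The symplectic map $\Psi_1$ carries such
solutions of $H_0+P'$ to solutions of $H$. By continuous dependence on the data
it does the same for all solutions.

Perform this step for $r=3,4,5$ in turn, and let $\Theta$ be the composition of
the three maps. No step changes the terms of lower degree. The final terms of
degree $3$, $4$ and $5$ thus consist of $\overline G$ and of terms at least
cubic in $\hat z$. The sum of the latter is $\hat G$, and $K$ is the Taylor
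remainder. \qed

\end{document}
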